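\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{d\Gamma}
\newcommand{\vph}{\widehat{\Phi}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scp}[2]{\big\langle #1 , #2 \big\rangle}
\newcommand{\ketbr}[1]{| #1 \rangle \langle #1 |}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks[1]

\begin{document}

\title{A Short Proof of the Mean-field Limit\\ for the Nelson Model with Fermions}
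\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the theorem of Leopold and Petrat which derives the fermionic Schr\"odinger-Klein-Gordon equations from the Nelson model with ultraviolet cutoff. We give a short and self-contained proof, based on the observation that the fluctuations of the field and of the particle density satisfy a closed pair of linear integral inequalities. The excitations of the Slater determinant play no role in this pair except at time zero, and they are bounded afterwards by one integration. We obtain the same trace norm convergence rates for the same class of initial states, with one exponential fewer in the dependence on time and on the cutoff.
\end{abstract}

\noindent
\textbf{MSC class:} 35Q55, 81Q05, 81T10, 82C10

\section{Introduction}

A large number of particles can often be described by a few nonlinear equations for their mean field, and one would like to justify this from the many-body dynamics by arguments that are as transparent as possible. For fermions the mean-field limit is tied to a semiclassical limit. With pair interactions it was first studied in \cite{narnhofer,spohn}, where the Vlasov equation is derived. The Hartree and Hartree-Fock equations were obtained for short times in \cite{elgart} and for all times in \cite{bps}; other versions of the latter proof can be found in \cite{petratpickl,desio}. For bosonic particles coupled to a quantized scalar field, classical field equations were derived in \cite{falconi,ammarifalconi,leopoldpickl}. The corresponding result for many fermions is due to Leopold and Petrat \cite{lp}. Related theorems have since been proved for Bose-Fermi mixtures \cite{cmp} and, with a slower rate, for the Pauli-Fierz model \cite{leopold}. We know of no proof of the theorem in \cite{lp} other than the original one. That proof follows the first two moments of the number of excited fermions in time, together with the number of excited bosons. In the present article we follow the fluctuations of the particle density instead, in the spirit of \cite{braunhepp,golsepaul}. This shortens the argument and also improves the result.

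Let us recall the setting of \cite{lp}. The Hilbert space is $\mathcal{H}^{(N)} \coloneqq L^2_{\mathrm{as}}(\RRR^{3N}) \otimes \mathcal{F}_s$, where the first factor consists of antisymmetric functions and $\mathcal{F}_s$ is the bosonic Fock space over $L^2(\RRR^3)$, with vacuum $\Omega$ and annihilation and creation operators $a(k)$, $a^*(k)$. For $m \geq 0$ and $\Lambda \geq 1$ we set
\begin{align}
\omega(k) = (\abs{k}^2 + m^2)^{1/2}, \qquad
\eta(k) = \frac{(2\pi)^{-3/2}}{\sqrt{2\omega(k)}} \, \mathbf{1}_{\abs{k} \leq \Lambda},
\end{align}
so that $\norm{\eta}_2 \leq \Lambda/(\sqrt{8}\pi) \leq \Lambda/8$. With an arbitrary parameter $\delta_N > 0$, the Nelson Hamiltonian is $H_N = H_0 + H_I$, where
\begin{align}
\begin{split}
H_0 &= - \sum_{j=1}^N \Delta_j + \delta_N \int d^3k \, \omega(k) a^*(k) a(k), \\
H_I &= \sum_{j=1}^N \int d^3k \, \eta(k) \big( e^{ikx_j} a(k) + e^{-ikx_j} a^*(k) \big).
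\end{split}
\end{align}
Since $\eta$ and $\omega^{-1/2}\eta$ are square integrable, $H_N$ is self-adjoint on the domain of $H_0$ by the Kato-Rellich theorem, see \cite{nelson}. This holds on all of $L^2(\RRR^{3N}) \otimes \mathcal{F}_s$, and $\mathcal{H}^{(N)}$ is an invariant subspace. The many-body evolution is
\begin{align}\label{eq:micro}
\Psi_{N,t} = e^{-i \eps t H_N} \Psi_{N,0}, \qquad \eps \coloneqq N^{-1/3}.
\end{align}

It is to be compared with the state $\bigwedge_{j=1}^N \varphi_j^t \otimes W(N^{2/3}\alpha^t)\Omega$. Here $W(f) = \exp \big( \int d^3k \, ( f(k) a^*(k) - \overline{f(k)} a(k) ) \big)$ is the Weyl operator, and $(\varphi_1^t, \ldots, \varphi_N^t, \alpha^t)$ solves the Schr\"odinger-Klein-Gordon equations
\begin{align}\label{eq:SKG}
\left\{
\begin{aligned}
i \partial_t \varphi_j^t &= \big( - \eps \Delta + \eps^{-1} \Phi_t \big) \varphi_j^t, \qquad j = 1, \ldots, N, \\
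i \partial_t \alpha^t(k) &= \eps \delta_N \omega(k) \alpha^t(k) + N^{-1} \eta(k) \, \tr \big( e^{-ikx} p^t \big), \\
\Phi_t(x) &= \int d^3k \, \eta(k) \big( e^{ikx} \alpha^t(k) + e^{-ikx} \overline{\alpha^t(k)} \big),
\end{aligned}
\right.
\end{align}
with $p^t \coloneqq \sum_{j=1}^N \ketbr{\varphi_j^t}$. We also write $q^t \coloneqq 1 - p^t$ and $S_t \coloneqq e^{i\eps t \Delta}$. We understand \eqref{eq:SKG} in its Duhamel form, which is satisfied in particular by the strong solutions considered in \cite{lp}.

\begin{proposition}\label{prop:SKG}
Let $\varphi_1^0, \ldots, \varphi_N^0 \in L^2(\RRR^3)$ be orthonormal and $\alpha^0 \in L^2(\RRR^3)$. Then \eqref{eq:SKG} has a unique continuous $L^2(\RRR^3)^{N+1}$-valued solution on $[0,\infty)$. It satisfies $\norm{\alpha^t}_2 \leq \norm{\alpha^0}_2 + t \norm{\eta}_2$ and $\varphi_j^t = U_t \varphi_j^0$ with $U_t$ unitary. The operator $Y_t \coloneqq S_t^* U_t$ and its adjoint are strongly continuously differentiable, with $Y_0 = 1$ and $i \partial_t Y_t = \eps^{-1} S_t^* \Phi_t U_t$.
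\end{proposition}

\begin{proof}
This is a Picard iteration, which we carry out in Appendix~\ref{sec:appendix}.
\end{proof}

\section{Main Result}

Let $\mathcal{N} = \int d^3k \, a^*(k) a(k)$ and let $\mathcal{D}$ be the domain of $\mathcal{N}^{1/2}$ in $L^2(\RRR^{3N}) \otimes \mathcal{F}_s$, equipped with the graph norm. The following lemma justifies all time derivatives taken in this article.

\begin{lemma}\label{lem:domain}
Let $\psi \in \mathcal{D}$ and $\psi_t = e^{-i\eps t H_N}\psi$. Then $t \mapsto \psi_t$ is continuous from $\RRR$ to $\mathcal{D}$, and $e^{i\eps t H_0}\psi_t$ is continuously differentiable in $L^2(\RRR^{3N}) \otimes \mathcal{F}_s$ with derivative $-i\eps e^{i\eps t H_0} H_I \psi_t$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

The reduced density matrices of $n$ fermions and of one boson are
\begin{align}
\gamma_{N,t}^{(n,0)} \coloneqq \tr_{n+1,\ldots,N} \tr_{\mathcal{F}_s} \ketbr{\Psi_{N,t}}, \qquad
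\gamma_{N,t}^{(0,1)}(k,k') \coloneqq N^{-4/3} \scp{a(k')\Psi_{N,t}}{a(k)\Psi_{N,t}}.
\end{align}
We denote the operator, Hilbert-Schmidt and trace norms by $\norm{\cdot}$, $\norm{\cdot}_{\HS}$ and $\norm{\cdot}_{\tr}$.

\begin{assumption}\label{ass}
The vector $\Psi_{N,0} \in \mathcal{H}^{(N)} \cap \mathcal{D}$ is normalized, $\alpha^0 \in L^2(\RRR^3)$, and $\varphi_1^0, \ldots, \varphi_N^0 \in H^1(\RRR^3)$ are orthonormal. There is a constant $C_0$ such that for all $k \in \RRR^3$ and $i = 1,2,3$,
\begin{align}\label{eq:sc}
\norm{p^0 e^{ikx} q^0}_{\tr} \leq C_0 (1 + \abs{k}) N^{2/3}, \qquad
\norm{p^0 \partial_i q^0}_{\tr} \leq C_0 N .
\end{align}
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and consider the evolutions \eqref{eq:micro} and \eqref{eq:SKG}. Put $I_N = a_N + b_N + c_N + N^{-1}$, where
\begin{align}
a_N &= \big\| \gamma_{N,0}^{(1,0)} - N^{-1} p^0 \big\|_{\tr}, \\
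b_N &= N^{1/3} \, \tr \big( \gamma_{N,0}^{(2,0)} \, q^0 \otimes q^0 \big) \qquad (\text{and } b_1 = 0), \\
c_N &= N^{-1} \big\| \mathcal{N}^{1/2} W^{-1}(N^{2/3}\alpha^0) \Psi_{N,0} \big\|^2 .
\end{align}
There is a constant $C$, depending only on $C_0$, such that for all $t \geq 0$,
\begin{align}\label{eq:main1}
\big\| \gamma_{N,t}^{(1,0)} - N^{-1} p^t \big\|_{\tr} \leq \sqrt{I_N} \; e^{C \Lambda^2 (1 + \|\alpha^0\|_2)(1 + t^2)} .
\end{align}
If $c_N \leq \tilde{C} N^{1/3}$, then, with $C$ depending only on $C_0$ and $\tilde{C}$,
\begin{align}\label{eq:main2}
\big\| \gamma_{N,t}^{(0,1)} - \ketbr{\alpha^t} \big\|_{\tr} \leq \sqrt{N^{-1/3} I_N} \; e^{C \Lambda^2 (1 + \|\alpha^0\|_2)(1 + t^2)} .
\end{align}
For $\Psi_{N,0} = \bigwedge_{j=1}^N \varphi_j^0 \otimes W(N^{2/3}\alpha^0)\Omega$ one has $I_N = N^{-1}$, so the prefactors in \eqref{eq:main1} and \eqref{eq:main2} are $N^{-1/2}$ and $N^{-2/3}$.
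\end{theorem}

The proof is completed in Section~\ref{sec:proof}.

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{lp}. The bounds there have the same prefactors and the larger growth factor $\exp \exp \big( C \Lambda^4 (1 + \|\alpha^0\|_2)(1 + t^2) \big)$. They are stated under the further conditions $\varphi_j^0 \in H^2$, $\abs{k}\alpha^0 \in L^2$ and $\Psi_{N,0} \in \mathcal{D}(\mathcal{N}) \cap \mathcal{D}(\mathcal{N}H_N)$. No result of \cite{lp} is used below.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Condition \eqref{eq:sc} and the idea of propagating it are from \cite{bps}. To transport observables with the mean-field flow, and to exploit that their commutators with plane waves are of order $\eps$, is an idea used in \cite{bps,bpss,golsepaul}. Closest to our method is \cite{golsepaul}, where it gives a mean-field limit for pair interactions in a weak norm, uniformly in Planck's constant. The quantity $\norm{q_1 \Psi}$ goes back to \cite{pickl,petratpickl}, and the way we measure the field fluctuations to \cite{rodnianskischlein,leopoldpickl}. Lemma~\ref{lem:initial} is a variant of estimates in \cite[Section~3]{bps} and \cite[Section~5]{lp}, and Lemma~\ref{lem:trace} is standard. Our contribution is the closed system \eqref{eq:system} below and the proof built on it.
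\end{remark}

\section{Structure of the Proof}

From now on we write $\Psi_t$ for $\Psi_{N,t}$. If $A$ is a bounded operator on $L^2(\RRR^3)$, then $A_j$ denotes its action on the variable $x_j$, and $\dG(A) = \sum_{j=1}^N A_j$. The deviations of a one-body observable and of a field mode from their mean-field values are
\begin{align}
F_t(A) \coloneqq \dG(A) - \tr (A p^t), \qquad z_t(k) \coloneqq a(k) - N^{2/3} \alpha^t(k).
\end{align}

\begin{definition}
The sizes of the field fluctuations and of the density fluctuations are
\begin{align}
B(t) \coloneqq 1 + \Big( \int d^3k \, \norm{z_t(k) \Psi_t}^2 \Big)^{1/2}, \qquad
D(t) \coloneqq \eps \sup_{\abs{k} \leq \Lambda} \big\| F_t(e^{ikx}) \Psi_t \big\| .
\end{align}
\end{definition}

Both are continuous in $t$ by Proposition~\ref{prop:SKG} and Lemma~\ref{lem:domain}. Our strategy is as follows.

\begin{itemize}
\item[A)] We show that plane waves, evolved with the mean-field flow, almost commute with each other and with $p^0$. Both statements follow from one computation.

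\item[B)] The density is the source of the field, and the field perturbs the motion of the density. Duhamel's formula turns these two facts into
\begin{align}\label{eq:system}
\begin{split}
B(t) &\leq B(0) + \norm{\eta}_2 \int_0^t ds \, D(s), \\
D(t) &\leq C \Lambda^{1/2} J e^{2\kappa t} + 4 \norm{\eta}_2 \int_0^t ds \, e^{2\kappa(t-s)} B(s),
\end{split}
\end{align}
with $J$ and $\kappa$ as in \eqref{eq:kappa}. The Pauli principle is needed here only for the first term in the second line, which involves $\Psi_0$ and not $\Psi_t$.

\item[C)] Once $B$ is bounded, the Duhamel inequality that we used for the density also bounds $\norm{q_1^t \Psi_t}$, and the trace norm estimates follow.
\end{itemize}

In \cite{lp} the derivatives of three functionals are estimated in terms of each other, by splitting the interaction along $p^t$ and $q^t$ at every time. Here no such splitting occurs in the dynamical estimates, and the two-particle quantity behind $b_N$ is never propagated. The kernel in \eqref{eq:system} depends on $t-s$ rather than on $t$, which is why only one exponential appears.

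\begin{notation}
Constants $C$ depend only on $C_0$, unless stated otherwise, and need not be the same at each occurrence. We fix $T \geq 0$, work with times in $[0,T]$, and set
\begin{align}\label{eq:kappa}
\kappa \coloneqq \Lambda^2 \big( 1 + \|\alpha^0\|_2 + T \big)^{1/2}, \qquad J \coloneqq \sqrt{N I_N} \geq 1 .
\end{align}
\end{notation}

\section{Semiclassical Structure}

Let $e_k(t) \coloneqq U_t^* e^{ikx} U_t$.

\begin{lemma}\label{lem:comm}
For $0 \leq s \leq t \leq T$ and $\abs{k}, \abs{l} \leq \Lambda$,
\begin{align}
\norm{[e_k(t), e_l(s)]} &\leq 2 \eps \, e^{2\kappa(t-s)}, \label{eq:comm1} \\
\norm{[e_k(t), p^0]}_{\HS} &\leq C \eps^{-1} \Lambda^{1/2} e^{2\kappa t}. \label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
The freely evolved plane wave is
\begin{align}\label{eq:free}
w_k(r) \coloneqq S_r^* e^{ikx} S_r = e^{i\eps r \abs{k}^2} e^{ikx} e^{2\eps r k \cdot \nabla},
\end{align}
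so that $w_k(r) f(x) w_k(r)^* = f(x + 2\eps r k)$ for every multiplication operator $f$. We interpolate between the free and the mean-field evolution by means of the unitaries
\begin{align}
G(r) \coloneqq U_r^* w_k(t-r) U_r = Y_r^* w_k(t) Y_r, \qquad s \leq r \leq t .
\end{align}
Then $G(t) = e_k(t)$, and Proposition~\ref{prop:SKG} gives $G'(r) = i K(r) G(r)$ with the self-adjoint operator
\begin{align}
K(r) &= \eps^{-1} U_r^* \big( \Phi_r(x) - \Phi_r(x + 2\eps(t-r)k) \big) U_r \nonumber \\
&= \int d^3k' \, \eta(k') \big( \alpha^r(k') + \overline{\alpha^r(-k')} \big) \, \frac{1 - e^{2i\eps(t-r) k \cdot k'}}{\eps} \, e_{k'}(r).
\end{align}
The coefficient of $e_{k'}(r)$ is supported in $\abs{k'} \leq \Lambda$, and its $L^1$-norm is at most $4\Lambda^2 \norm{\eta}_2 \norm{\alpha^r}_2 (t-r) \leq \kappa^2 (t-r)$.

Now let either $M = e_l(s)$ and $\norm{\cdot}_\bullet = \norm{\cdot}$, or $s = 0$, $M = p^0$ and $\norm{\cdot}_\bullet = \norm{\cdot}_{\HS}$. Define
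\begin{align}
\sigma(t) = \sup_{\abs{k} \leq \Lambda} \norm{[e_k(t), M]}_\bullet, \qquad
\sigma_0(t) = \sup_{\abs{k} \leq \Lambda} \norm{[U_s^* w_k(t-s) U_s, M]}_\bullet .
\end{align}
The function $\sigma$ is bounded and lower semicontinuous. From $(G^* M G)' = -i G^* [K,M] G$ and $\norm{[G,M]}_\bullet = \norm{G^* M G - M}_\bullet$ we get
\begin{align}
\sigma(t) \leq \sigma_0(t) + \kappa^2 \int_s^t dr \, (t-r) \sigma(r).
\end{align}
Iterating this inequality yields $\sigma(t) \leq \cosh(\kappa(t-s)) \sup_{s \leq r \leq t} \sigma_0(r)$, and it remains to bound $\sigma_0$.

In the first case, \eqref{eq:free} shows that
\begin{align}
\norm{[w_k(t-s), e^{ilx}]} = \big| e^{2i\eps(t-s) k \cdot l} - 1 \big| \leq 2\eps \Lambda^2 (t-s) \leq 2\eps e^{\kappa(t-s)},
\end{align}
which proves \eqref{eq:comm1}. In the second case, \eqref{eq:free} and \eqref{eq:sc} give
\begin{align}
\norm{[w_k(t), p^0]}_{\HS}^2 &\leq 2 \norm{[w_k(t), p^0]}_{\tr} \nonumber \\
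&\leq 2 \norm{[e^{ikx}, p^0]}_{\tr} + 4\eps t \norm{[k \cdot \nabla, p^0]}_{\tr} \leq C \eps^{-2} \Lambda (1+t).
\end{align}
Here we used $[A,p^0] = (p^0 A^* q^0)^* - p^0 A q^0$, and we estimated the commutator with the translation by differentiating $e^{-r k \cdot \nabla} p^0 e^{r k \cdot \nabla}$ in $r$. Since $1 + t \leq e^{2\kappa t}$, this proves \eqref{eq:comm2}.
\end{proof}

\section{Estimates on the Fluctuations}

We use the Pauli principle in the following form. For normalized $\varphi$, the operator $\dG(\ketbr{\varphi})$ is a projector on $\mathcal{H}^{(N)}$, because products of two different summands vanish on antisymmetric functions. By the spectral theorem and by symmetry, we therefore have on $\mathcal{H}^{(N)}$
\begin{align}\label{eq:pauli}
\dG(M) \leq \tr \, M \quad \text{for } M \geq 0, \qquad \text{and hence} \qquad
\norm{L_1 \psi} \leq N^{-1/2} \norm{L}_{\HS} \norm{\psi} .
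\end{align}

\subsection{Estimate on the initial state}

\begin{lemma}\label{lem:initial}
We have $B(0) \leq 2J$ and $\norm{q_1^0 \Psi_0}^2 \leq a_N$. Moreover, for $\norm{A} \leq 1$,
\begin{align}\label{eq:initial}
\norm{F_0(A) \Psi_0} \leq 4 J \big( \eps^{-1} + \norm{[A,p^0]}_{\HS} \big).
\end{align}
\end{lemma}

\begin{proof}
We abbreviate $p = p^0$, $q = q^0$ and $Q = \dG(q)$. The identity $W(f) a(k) W^{-1}(f) = a(k) - f(k)$ gives $B(0) = 1 + \sqrt{N c_N} \leq 2J$. Since $qp = 0$, we have $\norm{q_1\Psi_0}^2 = \tr \, q (\gamma_{N,0}^{(1,0)} - N^{-1}p) \leq a_N$. Consequently
\begin{align}\label{eq:moments}
\scp{\Psi_0}{(Q+1)\Psi_0} \leq N a_N + 1 \leq J^2, \qquad
\norm{Q\Psi_0}^2 \leq N a_N + N^{5/3} b_N \leq \eps^{-2} J^2 .
\end{align}
By taking real and imaginary parts, it suffices to prove \eqref{eq:initial} for self-adjoint $A$ with $2$ in place of $4$. We write $F_0(A) = Z + \dG(L) + \dG(L^*)$, where
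\begin{align}
Z = \dG(qAq) + \dG(pAp) - \tr(pAp), \qquad L = qAp = q[A,p].
\end{align}
The operator $Z$ commutes with $Q$, and by \eqref{eq:pauli},
\begin{align}
2Q \pm Z = \dG \big( q(1 \pm A)q \big) + \tr \big( p(1 \mp A)p \big) - \dG \big( p(1 \mp A)p \big) \geq 0 .
\end{align}
Thus $4Q^2 - Z^2 = (2Q+Z)(2Q-Z) \geq 0$, and $\norm{Z\Psi_0} \leq 2\eps^{-1}J$. Next, for normalized $\xi \in \mathcal{H}^{(N)}$,
\begin{align}
\abs{\scp{\xi}{\dG(L^*)\Psi_0}} = N \abs{\scp{L_1 \xi}{q_1 \Psi_0}} \leq \norm{L}_{\HS} \big\| Q^{1/2}\Psi_0 \big\|
\end{align}
by \eqref{eq:pauli}. Using this and \eqref{eq:pauli} once more, we find
\begin{align}
\norm{\dG(L)\Psi_0}^2 = \norm{\dG(L^*)\Psi_0}^2 + \scp{\Psi_0}{\dG(L^*L - LL^*)\Psi_0} \leq \norm{L}_{\HS}^2 \scp{\Psi_0}{(Q+1)\Psi_0}.
\end{align}
By \eqref{eq:moments}, both $\dG(L)\Psi_0$ and $\dG(L^*)\Psi_0$ have norm at most $J \norm{[A,p]}_{\HS}$.
\end{proof}

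\subsection{Estimate on the particles}

The next lemma will be applied twice, to the density and to $q_1$.

\begin{lemma}\label{lem:particles}
Let $X$ be a bounded operator on $L^2(\RRR^{3N})$ and $X_s = U_s^{\otimes N} X (U_s^*)^{\otimes N}$. Let $\tau$ be a continuous function on $[0,t]$ such that $\norm{[\dG(e_l(s)), X]\psi} \leq \tau(s) \norm{\psi}$ for all $\psi \in \mathcal{H}^{(N)}$, $\abs{l} \leq \Lambda$ and $s \in [0,t]$. Then
\begin{align}
\norm{X_t \Psi_t} \leq \norm{X \Psi_0} + 2\eps \norm{\eta}_2 \int_0^t ds \, \tau(s) B(s).
\end{align}
\end{lemma}

\begin{proof}
Let $\xi \in \mathcal{D}$ and $\xi_s = e^{-i\eps s H_N}\xi$. Since $e^{i\eps s H_0} X_s e^{-i\eps s H_0} = Y_s^{\otimes N} X (Y_s^*)^{\otimes N}$, Proposition~\ref{prop:SKG} and Lemma~\ref{lem:domain} give
\begin{align}\label{eq:der1}
\frac{d}{ds} \scp{\xi_s}{X_s \Psi_s} &= i\eps \scp{\xi_s}{\big[ H_I - \eps^{-2} \dG(\Phi_s), X_s \big] \Psi_s} \nonumber \\
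&= i\eps \Big\langle \xi_s , \int d^3k \, \eta(k) \big( R(k) z_s(k) + R(-k) z_s^*(k) \big) \Psi_s \Big\rangle ,
\end{align}
where $R(k) = [\dG(e^{ikx}), X_s]$. This operator acts only on the particles, and for $\abs{k} \leq \Lambda$ its restriction to $\mathcal{H}^{(N)}$ has norm at most $\tau(s)$. By Cauchy-Schwarz, the vector containing $z_s(k)$ has norm at most $\norm{\eta}_2 \tau(s) B(s)$. The same is true for the one containing $z_s^*(k)$, because the canonical commutation relations yield
\begin{align}
&\Big\| \int d^3k \, \eta(k) R(-k) z_s^*(k) \Psi_s \Big\|^2 = \int d^3k \, \eta(k)^2 \norm{R(-k)\Psi_s}^2 \nonumber \\
&\qquad\quad + \int d^3k \, d^3l \, \eta(k) \eta(l) \scp{R(-k) z_s(l) \Psi_s}{R(-l) z_s(k) \Psi_s} \nonumber \\
&\qquad \leq \norm{\eta}_2^2 \tau(s)^2 \big( 1 + (B(s)-1)^2 \big).
\end{align}
We integrate \eqref{eq:der1} over $[0,t]$ and take the supremum over normalized $\xi \in \mathcal{D}$.
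\end{proof}

\subsection{Estimate on the field}

\begin{lemma}\label{lem:field}
For all $t \geq 0$, $B(t) \leq B(0) + \norm{\eta}_2 \int_0^t ds \, D(s)$.
\end{lemma}

\begin{proof}
Let $\xi_s$ be as in the previous proof, $f \in L^2(\RRR^3)$, $f_s = e^{-i\eps s \delta_N \omega} f$ and $a(f) = \int d^3k \, \overline{f(k)} a(k)$. We have $e^{i\eps s H_0} a(f_s) e^{-i\eps s H_0} = a(f)$ and, as quadratic forms on $\mathcal{D}$, $[H_I, a(f)] = - \int d^3k \, \overline{f(k)} \eta(k) \dG(e^{-ikx})$. Thus Lemma~\ref{lem:domain} and \eqref{eq:SKG} give
\begin{align}
\frac{d}{ds} \scp{\xi_s}{a(f_s)\Psi_s} &= -i\eps \int d^3k \, \overline{f_s(k)} \eta(k) \scp{\xi_s}{\dG(e^{-ikx}) \Psi_s}, \\
\frac{d}{ds} N^{2/3} \scp{f_s}{\alpha^s} &= -i\eps \int d^3k \, \overline{f_s(k)} \eta(k) \, \tr \big( e^{-ikx} p^s \big).
\end{align}
We multiply the second line by the constant $\scp{\xi_s}{\Psi_s}$, subtract it from the first, and integrate. The vectors $f \otimes \xi$ span a dense subspace, so we obtain the identity
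\begin{align}
e^{i\eps t (H_N + \delta_N \omega(k))} z_t(k) \Psi_t = z_0(k)\Psi_0 - i\eps \eta(k) \int_0^t ds \, e^{i\eps s (H_N + \delta_N \omega(k))} F_s(e^{-ikx}) \Psi_s
\end{align}
in $L^2(\RRR^3, d^3k; \mathcal{H}^{(N)})$. The claim is the triangle inequality in this space.
\end{proof}

\subsection{The Gronwall estimate}

\begin{lemma}\label{lem:gronwall}
For $0 \leq t \leq T$, $B(t) + D(t) \leq C \Lambda^{1/2} J e^{3\kappa t}$.
\end{lemma}

\begin{proof}
Fix $t$ and $\abs{k} \leq \Lambda$. We apply Lemma~\ref{lem:particles} to $X = F_0(e_k(t))$, for which $X_t = F_t(e^{ikx})$. By \eqref{eq:initial} and \eqref{eq:comm2},
\begin{align}
\eps \norm{X\Psi_0} \leq C \Lambda^{1/2} J e^{2\kappa t}.
\end{align}
Moreover $[\dG(e_l(s)), X] = \dG([e_l(s), e_k(t)])$, so by \eqref{eq:comm1} we can take $\tau(s) = 2N\eps e^{2\kappa(t-s)}$. Since $N\eps^3 = 1$, this proves the second inequality in \eqref{eq:system}. The first one is Lemma~\ref{lem:field}. Adding the two and using $B(0) \leq 2J$ and $4\norm{\eta}_2 \leq \kappa$, we see that $u(t) = e^{-2\kappa t}(B(t) + D(t))$ satisfies
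\begin{align}
u(t) \leq C \Lambda^{1/2} J + \kappa \int_0^t ds \, u(s).
\end{align}
Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first relate the trace norms to the quantities that we can control.

\begin{lemma}\label{lem:trace}
With $\theta = N^{-2/3}(B(t) - 1)$,
\begin{align}
\big\| \gamma_{N,t}^{(1,0)} - N^{-1}p^t \big\|_{\tr} \leq 3 \norm{q_1^t \Psi_t}, \qquad
\big\| \gamma_{N,t}^{(0,1)} - \ketbr{\alpha^t} \big\|_{\tr} \leq \theta \big( \theta + 2\norm{\alpha^t}_2 \big).
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma = \gamma_{N,t}^{(1,0)}$, $p = p^t$, $q = q^t$ and $\beta = \tr(q\gamma) = \norm{q_1\Psi_t}^2 \leq 1$. We decompose
\begin{align}
\gamma - N^{-1}p = q\gamma + p\gamma q - (N^{-1}p - p\gamma p).
\end{align}
Each of the first two terms has trace norm at most $\|q\gamma^{1/2}\|_{\HS} \|\gamma^{1/2}\|_{\HS} = \sqrt{\beta}$. The bracket is nonnegative, since $\gamma \leq N^{-1}$ by \eqref{eq:pauli}, and its trace is $\beta \leq \sqrt{\beta}$.

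For the second claim, consider the vectors $v(k) = N^{-2/3} a(k)\Psi_t$ and $v'(k) = \alpha^t(k)\Psi_t$ in $L^2(\RRR^3) \otimes \mathcal{H}^{(N)}$. They satisfy $\norm{v - v'} = \theta$ and $\norm{v'} = \norm{\alpha^t}_2$. The operator $\gamma_{N,t}^{(0,1)} - \ketbr{\alpha^t}$ is the partial trace over $\mathcal{H}^{(N)}$ of $\ketbr{v} - \ketbr{v'}$, and the latter has trace norm at most $\norm{v - v'}(\norm{v} + \norm{v'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $t \geq 0$, we choose $T = t$. Then
\begin{align}\label{eq:kappat}
\kappa t \leq \Lambda^2 (1 + \|\alpha^0\|_2)(t + t^2) \leq 2\Lambda^2 (1 + \|\alpha^0\|_2)(1 + t^2).
\end{align}
We apply Lemma~\ref{lem:particles} to $X = q_1^0$, for which $X_t = q_1^t$ and $[\dG(e_l(s)), X] = -[e_l(s), p^0]_1$. By \eqref{eq:pauli} and \eqref{eq:comm2} we can take $\tau(s) = C N^{-1/2} \eps^{-1} \Lambda^{1/2} e^{2\kappa s}$. Lemmas~\ref{lem:initial} and \ref{lem:gronwall}, together with $\Lambda^2 \leq \kappa$, then give
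\begin{align}
\norm{q_1^t \Psi_t} \leq \sqrt{a_N} + C \Lambda^2 N^{-1/2} J \int_0^t ds \, e^{5\kappa s} \leq C \sqrt{I_N} \, e^{5\kappa t}.
\end{align}
In view of Lemma~\ref{lem:trace} and \eqref{eq:kappat}, this proves \eqref{eq:main1}.

By Lemma~\ref{lem:gronwall}, we also have $\theta \leq C \Lambda^{1/2} e^{3\kappa t} \sqrt{N^{-1/3} I_N}$. Since $a_N \leq 2$ and $b_N \leq N^{1/3}$ always hold, the condition $c_N \leq \tilde{C}N^{1/3}$ implies $N^{-1/3} I_N \leq 4 + \tilde{C}$. Lemma~\ref{lem:trace} and Proposition~\ref{prop:SKG} therefore yield
\begin{align}
\big\| \gamma_{N,t}^{(0,1)} - \ketbr{\alpha^t} \big\|_{\tr} \leq C \Lambda \Big( (4 + \tilde{C})^{1/2} + \|\alpha^0\|_2 + \Lambda t \Big) e^{6\kappa t} \sqrt{N^{-1/3} I_N}.
\end{align}
We use \eqref{eq:kappat} and absorb the prefactor into the exponential to arrive at \eqref{eq:main2}.

Finally, the state $\Psi_0 = \bigwedge_{j=1}^N \varphi_j^0 \otimes W(N^{2/3}\alpha^0)\Omega$ lies in $\mathcal{D}$ and satisfies $\gamma_{N,0}^{(1,0)} = N^{-1}p^0$, $q_1^0\Psi_0 = 0$ and $\mathcal{N} W^{-1}(N^{2/3}\alpha^0)\Psi_0 = 0$. Hence $a_N = b_N = c_N = 0$.
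\end{proof}

\appendix

\section{Appendix: Regularity of the Two Evolutions}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:SKG}]
Let $T > 0$ and $\alpha \in C([0,T]; L^2(\RRR^3))$. The associated potential $\Phi_t$ is real, continuous in $t$ with values in $L^\infty(\RRR^3)$, and bounded by $2\norm{\eta}_2 \norm{\alpha^t}_2$. The Dyson series \cite[Theorem~X.69]{reedsimon} for the bounded, self-adjoint, strongly continuous generator $\eps^{-1} S_t^* \Phi_t S_t$ defines a unitary $Y_t$ with the stated properties. With $U_t^\alpha = S_t Y_t$, the first equation in \eqref{eq:SKG} is equivalent to $\varphi_j^t = U_t^\alpha \varphi_j^0$. The second equation then says that $\alpha$ is a fixed point of
\begin{align}
(\mathcal{T}\alpha)^t(k) = e^{-i\eps\delta_N\omega(k)t}\alpha^0(k) - \frac{i\eta(k)}{N} \int_0^t ds \, e^{-i\eps\delta_N\omega(k)(t-s)} \, \tr \big( e^{-ikx} U_s^\alpha p^0 (U_s^\alpha)^* \big).
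\end{align}
Duhamel's formula gives $\| U_t^\alpha - U_t^{\beta} \| \leq 2\eps^{-1}\norm{\eta}_2 \int_0^t ds \, \norm{\alpha^s - \beta^s}_2$, and thus
\begin{align}
\norm{(\mathcal{T}\alpha)^t - (\mathcal{T}\beta)^t}_2 \leq 4\eps^{-1} \norm{\eta}_2^2 \, T \int_0^t ds \, \norm{\alpha^s - \beta^s}_2 .
\end{align}
Some power of $\mathcal{T}$ is therefore a contraction, so there is exactly one fixed point for every $T$. The bound on $\norm{\alpha^t}_2$ holds because the trace in the definition of $\mathcal{T}$ has modulus at most $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:domain}]
Let $g = (1 + \mathcal{N})^{1/2}$ and $g_n = (1 + \min\{\mathcal{N}, n\})^{1/2}$. The bounded operator $g_n$ commutes with $H_0$ and so preserves the domain of $H_N$. The annihilation part of $H_I$ maps the $j$-boson sector to the $(j-1)$-boson sector with norm at most $N\norm{\eta}_2\sqrt{j}$, and the values of $g_n$ on these two sectors differ by at most $1/(2\sqrt{j})$. The creation part is the adjoint. Hence $\norm{[g_n, H_N]} \leq N\norm{\eta}_2$, and Duhamel's formula gives $\| [g_n, e^{-i\eps t H_N}] \| \leq \eps \abs{t} N \norm{\eta}_2$. Letting $n \to \infty$, we conclude that $\psi_t \in \mathcal{D}$ and
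\begin{align}
\big\| g\psi_t - e^{-i\eps t H_N} g\psi \big\| \leq \eps \abs{t} N \norm{\eta}_2 \norm{\psi}.
\end{align}
This shows continuity in $\mathcal{D}$ at $t = 0$, and by the group property at every $t$. In particular $H_I\psi_t$ is continuous in $t$. For $\chi$ in the domain of $H_0$,
\begin{align}
\frac{d}{dt} \scp{\chi}{e^{i\eps t H_0}\psi_t} = \frac{d}{dt} \scp{e^{i\eps t H_N} e^{-i\eps t H_0}\chi}{\psi} = -i\eps \scp{\chi}{e^{i\eps t H_0} H_I \psi_t}.
\end{align}
We integrate in $t$ and use that such $\chi$ are dense.
\end{proof}

\end{document}
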